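\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\oq}{\mathsf{q}}
\newcommand{\os}{\mathsf{s}}
\newcommand{\oW}{\mathsf{W}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\hs}{\,\hat\star\,}
\newcommand{\cs}{\,\check\star\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\sL}{{\mathscr L}}

\title{Local formulation of the mirror TBA without the dressing kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bring the $AdS_5\times S^5$ mirror TBA equations of the $\alg{sl}(2)$ sector to an equivalent form in which only nearest neighbors of the Y-system diagram are coupled. This requires one more function at the fermionic node, defined on the half-lines $|u|>2$ and obeying an equation of Y-system type. The dressing phase then cancels from the kernels, from the source terms and from the exact Bethe equations. The length enters through a single sum rule, and the energy is a convergent integral containing $Y_1$ alone.
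\end{abstract}

\section{Introduction}

The planar spectrum of the AdS/CFT correspondence \cite{adscft} is described by the Thermodynamic Bethe Ansatz (TBA) of the $AdS_5\times S^5$ mirror model \cite{AF07,BFT,GKKV,AF09b,AFS}. The unknown functions of the TBA obey the Y-system \cite{GKV}, which relates each of them to its neighbors on a two-dimensional diagram. To recover the TBA from the Y-system one has to add two infinite families of discontinuity relations \cite{CFT,BH1}, whose $N$th members reach $N$ steps into the diagram. They produce the infinite sums of the TBA equations and the kernel built from the dressing phase \cite{BES,DHM,AFdr}.

Balog and Heged\H us \cite{BH2} evaluated these sums in closed form and obtained a quasi-local system. In it the two equations for $Y_\pm$ and the equation for $Y_1$ all contain $Y_1$, $Y_2$, $Y_{1|vw}$ and $Y_\pm$, so that next to nearest neighbors are coupled. Their system supplies the central equations of the hybrid-NLIE \cite{BH3}, which extends the resummation of \cite{Suzuki}. A different route is to give up the $Y$-functions in favor of $T$- and $Q$-functions. It led to the FiNLIE \cite{FiNLIE} and to the Quantum Spectral Curve \cite{QSC1,QSC2}, which is today the most efficient tool for computing the spectrum (see \cite{Drukker} for recent results).

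For the TBA itself, the quasi-local system is, as far as we know, still the most local form available. It differs from the TBA of a relativistic model in two respects. First, three of its equations go beyond nearest neighbors, and in \cite{BH2} this was regarded as unavoidable. Secondly, the $Y_1$ equation contains the dressing phase, both as a kernel and in the source term.

In this paper we remove both features. As usual $Y_-$ and $Y_+$, which are two branches of one function, are counted as a single node. Its neighbors are $Y_1$, $Y_{1|vw}$ and $Y_{1|w}$. It is the only node whose TBA unknowns do not cover the real line, since they live on $[-2,2]$. We complete it by a function $X$ on $|u|>2$, which takes the place of $1-1/Y_-$ in the $Y_1$ equation:
\begin{equation}
\ln Y_1=\ln\Big(1-\frac1{Y_-}\Big)^2\hs s+\ln X^2\cs s-\ln\Big(1+\frac1{Y_2}\Big)\star s .
\label{Y1loc}
\end{equation}
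So far this is only a definition. For the ground state $-\ln X^2$ is the function $\check\Delta$ of \cite{AF09d}, given there by infinite sums and the dressing kernel. Our main result is that the TBA equation for $Y_1$ is equivalent to (\ref{Y1loc}) together with the integral form of
\begin{equation}
\begin{aligned}
X^+X^-&=\frac{Y_1}{1+Y_{1|vw}},\\
X(u+i0)\,X(u-i0)&=\Big(1-\frac1{Y_-}\Big)\Big(1-\frac1{Y_+}\Big),\qquad |u|<2 .
\end{aligned}
\label{Xfun}
\end{equation}
Here $f^\pm(u)=f(u\pm i/g)$, and $X$ is continued to the physical strip $|{\rm Im}\,u|\leq1/g$ cut along $[-2,2]$. The length $L$ appears only as a winding number around this cut. With the help of $X$ the function $Y_2$ also drops out of the equations for $Y_\pm$, and the whole system becomes local.\footnote{By local we mean that the equations of a node contain only the functions of that node and of its nearest neighbors.}

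The derivation has two steps. We first write the $Y_1$ equation as a Dirichlet problem in the plane cut along $[-2,2]$. We then apply a convolution operator which turns it into a Dirichlet problem in the cut strip. The same operator cancels the dressing kernel and all infinite sums.

The use of short cuts, and the link between the dressing kernel and a periodic function, go back to \cite{FiNLIE}. In the gauge $\mathbb{T}$ of that paper $X$ corresponds, up to sign, to $\hat{\mathbb{T}}_{1,1}^+\hat{\mathbb{T}}_{1,1}^-/\mathbb{T}_{2,1}$, and with this identification (\ref{Xfun}) can also be read off from the Hirota equation and the $\mathbb{Z}_4$ symmetric solution of the right band. What we show is that this relation between neighboring functions is sufficient: it can replace the full $Y_1$ equation. No $T$-functions are used in the proof. Like the quasi-local system, and unlike the systems of \cite{BH3,FiNLIE,QSC1}, ours has infinitely many nodes.

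Section 2 contains the cancellation of the sums and of the dressing kernel. In section 3 we solve the problem in the cut strip, and in section 4 we treat the energy and the exact Bethe equations. The complete set of local equations is given in section 5, which is followed by a short conclusion.

Our conventions are those of \cite{AFS,BH1,BH2}. As in \cite{BH2} we consider states of the $\alg{sl}(2)$ sector with real rapidities $u_1,\dots,u_N$, at any coupling $g$ for which the TBA has the form given there, and we omit the wing index.

\section{TBA sums and the dressing kernel}

Let $I=[-2,2]$. The convolutions $\star$, $\hat\star$ and $\check\star$ run over the real line, over $I$ and over its complement. The mirror and string Zhukovsky variables are $x(u)=\frac12(u-i\sqrt{4-u^2})$ and $x_s(u)=\frac u2(1+\sqrt{1-4/u^2})$. We need the kernels
\begin{equation}
s(u)=\frac{g}{4\cosh\frac{\pi gu}2},\qquad
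K_Q(u)=\frac1\pi\,\frac{gQ}{Q^2+g^2u^2},\qquad
W(u)=\frac1{2\pi i}\frac{\dd}{\dd u}\ln\frac{\Gamma(1-\frac{igu}2)}{\Gamma(1+\frac{igu}2)},
\end{equation}
with $K_0\equiv0$, and
\begin{equation}
\cP(u,v)=\frac1{\pi|u-v|}\left|\frac{4-v^2}{4-u^2}\right|^{1/2},
\end{equation}
which is used when exactly one of $u,v$ lies in $I$. To keep the formulas short we write convolutions as operators:
\begin{equation}
\os F=F\star s,\qquad \oq F=F\star K_1,\qquad \oW F=F\star W,\qquad
\oP F=\begin{cases}F&\text{on }I,\\ F\hs\cP&\text{outside }I.\end{cases}
\end{equation}
The function $\oq^nF=F\star K_n$ is the Poisson integral of $F$ at height $n/g$. The function $\oP F$ is the restriction to the real line of the bounded harmonic function on $\mathbb{C}\setminus I$ which equals $F$ on both sides of $I$. The operators $\os$, $\oq$, $\oW$ commute, and they satisfy $(1+\oq^2)\os=\oq$ and $(1-\oq^2)\oW=\oq^2$. It follows that
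\begin{equation}
(1+\oq^2)^{-1}=1-\os\oq,\qquad \oq(1-\os\oq)=\os,\qquad (1-2\os\oq)\oW=\os\oq .
\label{ops}
\end{equation}
The operator $1-2\os^2$ is invertible as well. The kernels of $(1-2\os^2)^{-1}\os$ and $(1-2\os^2)^{-1}\os^2$ are \cite{BH2}
\begin{equation}
\sigma_{1/2}(u)=\frac g{2\sqrt2}\,\frac{\cosh\frac{\pi gu}4}{\cosh\frac{\pi gu}2}
\qquad\text{and}\qquad s_{1/2}(u)=\frac12\,s\Big(\frac u2\Big).
\label{half}
\end{equation}

The $Y$-functions are real, their signs are fixed by the source terms, and $Y_1>0$. The logarithm of a real quantity will always mean the logarithm of its modulus. With $\tau_m(u)=\prod_j\tanh\frac{\pi g}4(u-\xi_{m,j})$, $\xi_{1,j}=u_j$ and ${\cal Q}(u)=\prod_j(u-u_j)$ we put
\begin{equation}
\begin{gathered}
L_Q=\ln(1+Y_Q),\qquad \cR_1=\ln\Big(1+\frac1{Y_1}\Big),\qquad
\cR_2=\ln\Big[\tau_2^2\Big(1+\frac1{Y_2}\Big)\Big],\\
r_1=\ln(1+Y_{1|vw}),\qquad \theta=\ln\tau_1^2,\qquad\lambda=\ln{\cal Q}^2,\qquad \ell=\ln|x_s| .
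\end{gathered}
\end{equation}
Note that $\ell=0$ on $I$, and that the mirror energy is $\tilde{\cal E}_1=2\oq\ell$. The following functions are defined on $I$ and are extended by zero:
\begin{equation}
\begin{gathered}
\sL_\pm=\ln\Big[\tau_2\Big(1-\frac1{Y_\pm}\Big)\Big],\qquad
e=\frac{\sL_-+\sL_+}2,\qquad o=\frac{\sL_--\sL_+}2,\qquad H=\ln\frac{1-Y_-}{1-Y_+},\\
J=\ln\frac{Y_+}{Y_-},\qquad
J_0=\ln\frac{B_pR_m}{R_pB_m}=\sum_{j=1}^N\ln\frac{(x-x_j^+)(1/x-x_j^-)}{(x-x_j^-)(1/x-x_j^+)},
\end{gathered}
\end{equation}
where $x_j^\pm=x_s(u_j\pm i/g)$. They satisfy $2o=H+J$.

Both the old and the new equations are considered in the following class of functions. The logarithms grow at most logarithmically. They are locally H\"older continuous on their domains, except for finitely many logarithmic singularities away from $\pm2$. The function $Z$ defined in (\ref{aZ}) is integrable with the weight $\ln(2+|u|)$, so that $\oW Z$ converges.

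We begin by expressing the TBA sums through the two functions
\begin{equation}
a=\sum_{Q=2}^\infty L_Q\star K_{Q-1},\qquad Z=\sum_{Q=1}^\infty L_Q\star K_Q=\oq(L_1+a).
\label{aZ}
\end{equation}
For the first of these the summation formula of \cite{BH2} reads
\begin{equation}
a=\cR_2\star\sigma_{1/2}-(\cR_1+\theta)\star\sigma_{1/2}\star K_1+2(r_1-H\star K_1)\star s_{1/2}.
\label{BH}
\end{equation}
It is a consequence of the local equations for $Y_{Q\geq2}$ and $Y_{m|vw}$, which we keep, together with their boundary conditions at large $Q$ and $m$. By (\ref{half}) it can be written as
\begin{equation}
a=\os\big[\cR_2+2b-\oq(\cR_1+\theta)\big],\qquad\text{where}\qquad b=\os(r_1+a-\oq H).
\label{ab}
\end{equation}

The kernels of the TBA have the representations
\begin{align}
K_{Qy}&=K_Q-K_Q\cs\cP, & K_{y1}&=K_1+\cP\cs K_1,\label{ker1}\\
K^{Q1}_{xv}&=K_{Q-1}+K_{Qy}\hs K_1, & K^{m1}_{vwx}&=K_m\hs K_{y1},\label{ker2}\\
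K^{Q1}_{\alg{sl}(2)}&=-K_{Q-1}-K_{Q+1}-2\check K^\Sigma_Q\cs K_1, & K^{y1}_\mp&=\tfrac12(K_{y1}\pm K_1).\label{ker3}
\end{align}
Here (\ref{ker1}) is the Poisson formula for $K_{Qy}(u,v)$ and $K_{y1}(u,v)$, which are harmonic in $u+iQ/g$ and in $v+i/g$ respectively. In particular $F\hs K_{y1}=\oq\oP F$. The other lines follow from the definitions, from $s\star(K+1)_{m1}=K_m$ and from the identities \cite{AF09b,AFS,AF09d}\footnote{In the notation of \cite{BH2}, (\ref{ker2}) gives $\delta K^{21}_{xv}=s$, whereas the preprint lists $0$. Our value is the one that agrees with eq.~(2.9) of \cite{AF09d}.}
\begin{gather*}
K^{Qn}_{xv}\star(K+1)^{-1}_{nm}=\delta_{Q-1,m}\,s+\delta_{m1}K_{Qy}\hs s,\qquad
(K+1)^{-1}_{mn}\star K^{n1}_{vwx}=\delta_{m1}\,s\hs K_{y1},\\
K^\Sigma_{Qn}\star(K+1)^{-1}_{nm}=\delta_{m1}\check K^\Sigma_Q\cs s .
\end{gather*}
The dressing kernel is given by eqs.~(3.14) and (3.15) of \cite{AF09d}. Since the kernel $\check K$ used there equals $-\cP/2$, they state that
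\begin{equation}
\check K^\Sigma_Q=(1-\oP)\big(K_Q\star W-K_{Qy}\hs W\big),
\label{ker4}
\end{equation}
with $\oP$ acting on the second argument.

We insert these formulas into the three non-local equations of \cite{BH2}. Using $\os(L_1+a)=(1-\os\oq)Z$, the two equations for $Y_\pm$ become, on $I$,
\begin{align}
J&=J_0+Z-Z\cs\cP,\label{ratio}\\
\ln(Y_+Y_-)&=d+2\os\ln\frac{1+Y_{1|vw}}{(1+Y_{1|w})(1+Y_1)}+Z-2\os\oq\,(Z-J+J_0),\label{product}
\end{align}
with the source term
\begin{equation}
d=\ln t_-^2-\ln\left[\left(\frac{R_p^+R_p^-}{R_m^+R_m^-}\right)^2\frac{{\cal Q}^{--}}{{\cal Q}^{++}}\right]\star s .
\end{equation}
In the hybrid equation for $Y_1$ we use (\ref{ratio}) to replace $\sum_QL_Q\star K_{Qy}$ by $J-J_0$, and obtain
\begin{equation}
\ln Y_1=f_1-a-\oq Z+2\oq\big[o+\oP(b+e)-(1-\oP)\oW(Z-J+J_0)-L\ell\big],
\label{hybrid}
\end{equation}
where
\begin{equation}
f_1(v)=-\sum_{j=1}^N\ln\big|S^{1*1}_{\alg{sl}(2)}(u_j,v)\big|-(\oq\oP\oq\theta)(v).
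\label{f1}
\end{equation}

Next we show that the string-mirror S-matrix in (\ref{f1}) has the same structure as (\ref{ker4}), namely
\begin{equation}
-\sum_{j=1}^N\ln\big|S^{1*1}_{\alg{sl}(2)}(u_j,\cdot)\big|=\oq(1-\oP)(2\oW J_0-\oq\lambda).
\label{Sid}
\end{equation}
Related representations can be found in \cite{GKKV,AFS}. Put $z^\pm=x_s(v\pm i/g)$, so that $x(v+i/g)=1/z^+$ and $x(v-i/g)=z^-$. By definition
\begin{equation}
\prod_j\frac1{S^{1*1}_{\alg{sl}(2)}(u_j,v)}=e^{2i\vartheta}\prod_j\frac{u_j-v-\frac{2i}g}{u_j-v+\frac{2i}g}
\left(\frac{1-1/(x_j^+z^-)}{1-z^+/x_j^-}\right)^2 .
\label{Sdef}
\end{equation}
The total dressing phase $\vartheta$ is given by the double integral of \cite{DHM}, with one argument continued into the unit disc \cite{AFdr}:
\begin{equation}
\vartheta=c(1/z^+)+p(1/z^+)-c(z^-),\qquad c(y)=-\oint\frac{\dd w}{2\pi i}\,\frac{p(w)}{w-y},
\end{equation}
\begin{equation}
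p(y)=\sum_j\oint\frac{\dd w}{2\pi}\Big(\frac1{w-x_j^+}-\frac1{w-x_j^-}\Big)
\ln\frac{\Gamma\big(1+\frac{ig}2(y+\frac1y-w-\frac1w)\big)}{\Gamma\big(1-\frac{ig}2(y+\frac1y-w-\frac1w)\big)} .
\end{equation}
The integrals run over the unit circle. From $p(w)=p(1/w)$ we get $c(y)+c(1/y)=c(0)$. The function
\begin{equation}
\beta(z)=\sum_j\ln\frac{1-1/(x_j^+x_s(z))}{1-1/(x_j^-x_s(z))}=\frac1{2\pi i}\int_I\frac{J_0(u)\,\dd u}{u-z}
\label{beta}
\end{equation}
has the stated Cauchy representation because it vanishes at infinity and jumps by $J_0$ across $I$. An integration by parts gives $ip(y)=(\oW J_0)(y+1/y)$. Since $W(u-i/g)=(\oq W)(u)-\frac1{2\pi i}(u+i/g)^{-1}$, we find
\begin{equation}
ip(1/z^+)=\oq\oW J_0-\beta^- .
\end{equation}
We substitute this into (\ref{Sdef}) and use $(x_j^--z^+)\big(1-1/(x_j^-z^+)\big)=u_j-v-2i/g$. Modulo $2\pi i$, the logarithm of (\ref{Sdef}) is then
\begin{equation}
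-\oq^2\lambda+2\oq\oW J_0+\varphi^++\varphi^-,
\label{Slog}
\end{equation}
where
\begin{equation}
\varphi(z)=\sum_j\Big[\ln x_j^-+2\ln\Big(1-\frac1{x_j^-x_s(z)}\Big)\Big]+ic(0)-2ic(x_s(z)).
\end{equation}
The function $\varphi$ is bounded and holomorphic outside $I$. The inner and outer boundary values of $c$ on the unit circle differ by $-p$, so on $I$
\begin{equation}
\varphi(u+i0)+\varphi(u-i0)=2\sum_j\ln\Big(u_j-u-\frac ig\Big)-2\oW J_0 .
\end{equation}
Thus ${\rm Re}\,[\varphi(z)+\varphi(\bar z)]$ is the bounded harmonic function on $\mathbb{C}\setminus I$ with boundary value $\oq\lambda-2\oW J_0$. At $z=v+i/g$ it equals $\oq\oP(\oq\lambda-2\oW J_0)$, and the real part of (\ref{Slog}) is (\ref{Sid}).

We will use repeatedly that the harmonic function in the physical strip with boundary value $F$ on both edges equals $2\os F$ on the real axis. Applied to $\ln|{\cal Q}/\tau_1|^2$ this gives
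\begin{equation}
\theta=(1-2\os\oq)\lambda .
\label{theta}
\end{equation}
With (\ref{Sid}) and (\ref{theta}) the hybrid equation takes the form
\begin{equation}
\ln Y_1+a+\oq Z+\oq^2\theta=2\oq\big[b+\sL_--(1-\oP)V-L\ell\big],
\label{hybrid2}
\end{equation}
\begin{equation}
V=b+e+\oW(Z-J)+\os\oq^2\lambda .
\label{V}
\end{equation}
On the other hand, (\ref{ab}) and $L_1-\cR_1=\ln Y_1$ imply, for any function $\cX$,
\begin{equation}
\ln Y_1+a+\oq Z+\oq^2\theta-2\oq(b+\cX)=(1+\oq^2)\big[\ln Y_1-\os(2\cX-\cR_2)\big].
\label{ident}
\end{equation}
We now choose
\begin{equation}
\cX=\sL_-+\xi,\qquad \xi=\begin{cases}0&\text{on }I,\\ \ln(\tau_2X)&\text{outside }I.\end{cases}
\end{equation}
Since $1+\oq^2$ is invertible, (\ref{ident}) shows that the local equation (\ref{Y1loc}) is equivalent to
\begin{equation}
2\oq(b+\cX)=\ln Y_1+a+\oq Z+\oq^2\theta .
\label{key}
\end{equation}
Comparing this with (\ref{hybrid2}) and using $\oP\xi=0$, we conclude that the hybrid equation holds if and only if (\ref{Y1loc}) holds with a function $X$ for which
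\begin{equation}
\Phi=\oP\Phi-L\ell,\qquad\text{where}\qquad\Phi=V+\xi .
\label{plane}
\end{equation}
The function $\xi$ is uniquely determined by the $Y$-functions, because $\oq$ is injective.

All the non-locality of the $Y_1$ equation now sits in $\Phi$. It is removed by the operator $1-2\os\oq$. From (\ref{ops}), (\ref{theta}) and $e+\xi=\cX-o$ we have
\begin{equation}
(1-2\os\oq)\Phi=e+\xi+b+\os\oq(Z-J)+\os\oq^2\theta-2\os\oq(b+\cX-o).
\end{equation}
The kernel $W$ has disappeared. When (\ref{key}) is inserted, $Z$ and $\theta$ cancel and the right hand side becomes $e+\xi+b+\os\oq(2o-J)-\os(\ln Y_1+a)$. Finally $2o-J=H$, so by the definition of $b$ the terms with $a$ and $H$ cancel too. We arrive at
\begin{equation}
\Xi\equiv(1-2\os\oq)\Phi=e+\xi+\eta,\qquad \eta=\ln\frac{1+Y_{1|vw}}{Y_1}\star s .
\label{Xi}
\end{equation}

The same relation (\ref{key}) eliminates $Y_2$ from the sum $Z$. Applying $\os$ to it, and using $\os(L_1+a+\oq Z)=Z$, we get
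\begin{equation}
Z=\os\cR_1+\os\oq\,(2b+2\cX-\oq\theta).
\label{Zeq}
\end{equation}
Here $\oq b=\os Z+\os\oq(r_1-L_1-\oq H)$. Hence (\ref{Zeq}) determines $(1-2\os^2)Z$, and
\begin{equation}
Z=\big(\cR_1+2\cX\star K_1-\theta\star K_2\big)\star\sigma_{1/2}
+2\big(r_1-L_1-H\star K_1\big)\star K_1\star s_{1/2}.
\label{Zloc}
\end{equation}
We stress that (\ref{Xi}) and (\ref{Zloc}) were derived from (\ref{BH}) and (\ref{Y1loc}) only, without using (\ref{plane}).

\section{The Dirichlet problem in the cut strip}

It remains to express the condition (\ref{plane}) in terms of $\Xi$. We have to check that no information is lost in doing so, since $1-2\os\oq$ is not invertible.

Let $\Phi(z)$ be the Poisson integral of $\Phi$ in the upper and lower half planes. On the edges of the physical strip it equals $\oq\Phi$. Let $m(z)$ be the harmonic function in the whole strip with these boundary values, so that $m=2\os\oq\Phi$ on the real axis. Then
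\begin{equation}
\Xi(z)=\Phi(z)-m(z)
\end{equation}
is harmonic in the two halves of the strip, vanishes on the edges, and equals (\ref{Xi}) on the real axis. As $m$ has no singularities, $\Xi(z)$ is harmonic across the half-lines $|u|>2$ if and only if $\Phi(z)$ is. In that case the two functions have the same flux, by which we mean the integral of the outward normal derivative along a contour around $I$.

A harmonic function on $\mathbb{C}\setminus I$ with logarithmic growth and flux $-2\pi L$ differs from $-L\ln|x_s(z)|$ by a function bounded at infinity. Therefore (\ref{plane}) says precisely that $\Phi(z)$ is harmonic on $\mathbb{C}\setminus I$ with flux $-2\pi L$. We have shown that (\ref{plane}) is equivalent to the statement
\begin{equation}
\Xi(z)\ \text{is harmonic in the strip cut along }I,\ \text{with flux }-2\pi L .
\label{strip}
\end{equation}

By the Phragm\'en--Lindel\"of principle, a harmonic function of our class in the cut strip that vanishes on the edges is determined by its values on $I$. To construct it we introduce
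\begin{equation}
\Sigma(z)=\sinh^2\frac{\pi gz}2-\sinh^2\pi g,\qquad \rho(u)=\frac1{\sqrt{|\Sigma(u)|}},\qquad \kappa=\int_I\rho(u)\,\dd u .
\end{equation}
We take the branch of $\sqrt\Sigma$ in the cut strip which is positive for $z>2$. It is odd, it is imaginary on the edges, and it equals $\pm i/\rho(u)$ at $u\pm i0$ for $u\in I$. Consequently
\begin{equation}
\Lambda(z)={\rm Re}\int_z^{+\infty}\frac{\dd\zeta}{\sqrt{\Sigma(\zeta)}}
\end{equation}
vanishes on the edges, takes the constant value $\Lambda(2)$ on $I$, and has flux $-2\kappa$. For real $|v|\geq2$ it equals $\int_{|v|}^\infty\rho$.

Now let $f$ be a real function on $I$ with $\int_I\rho f=0$, and put
\begin{equation}
F(z)=\frac g2\sqrt{\Sigma(z)}\int_I\dd u\,\rho(u)f(u)\coth\frac{\pi g(z-u)}2 .
\end{equation}
This function is holomorphic and single-valued in the cut strip, so ${\rm Re}\,F$ has no flux. It is imaginary on the edges, and ${\rm Re}\,F=f$ on $I$ by the Plemelj formula. The condition on $f$ allows us to replace $\coth$ by $\coth\mp1$. This shows that $F$ decays exponentially at $\pm\infty$, and that on the half-lines
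\begin{equation}
F=f\hs G,\qquad G(u,v)=\frac{\rho(u)}{\rho(v)}\,\frac g{e^{\pi g|u-v|}-1}.
\end{equation}

On $I$ we decompose $\Xi=f+\langle\Xi\rangle$, where $\langle\Xi\rangle=\kappa^{-1}\int_I\rho\,\Xi$. The harmonic function with these values is ${\rm Re}\,F+\langle\Xi\rangle\Lambda/\Lambda(2)$, and its flux is $-2\kappa\langle\Xi\rangle/\Lambda(2)$. Hence (\ref{strip}) is equivalent to the two conditions
\begin{equation}
\Xi=\Xi\hs\cP_g\quad\text{outside }I,\qquad\qquad
\int_{-2}^2\rho\,\Xi\,\dd u=\pi L\int_2^\infty\rho\,\dd u,
\label{Xicond}
\end{equation}
where
\begin{equation}
\cP_g(u,v)=G(u,v)+\frac{\rho(u)}\kappa\left[\frac{\Lambda(v)}{\Lambda(2)}-\int_I\dd w\,G(w,v)\right].
\label{Pg}
\end{equation}
In view of (\ref{Xi}), the first condition gives $X$ explicitly in terms of $Y_\pm$, $Y_1$ and $Y_{1|vw}$.

The conditions (\ref{Xicond}) are the integral form of (\ref{Xfun}). Indeed, $\eta$ extends to a harmonic function in the whole strip, with boundary value $\frac12(r_1-\ln Y_1)$. For integer $L$ the flux condition allows us to write
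\begin{equation}
\Xi(z)-\eta(z)=\ln|\tau_2(z)X(z)|,
\end{equation}
where $\tau_2X$ is holomorphic and free of zeros in the cut strip, is real on the half-lines, and has winding number $-L$ around $I$. Since $X(\bar z)=\overline{X(z)}$ and $|\tau_2^\pm|=1$, the boundary values on the edges and on $I$ give the two relations (\ref{Xfun}). Conversely, for a solution of (\ref{Xfun}) with these analytic properties and with $\ln|\tau_2X|$ in our class, the function $\ln|\tau_2X|+\eta$ vanishes on the edges, equals $e+\eta$ on $I$ and satisfies (\ref{strip}).

\section{Energy formula and exact Bethe equations}

The light-cone energy of the state is
\begin{equation}
E=\sum_{j=1}^NE_j+{\cal E},\qquad E_j=1+\frac{ig}{x_j^+}-\frac{ig}{x_j^-},\qquad
{\cal E}=-\frac1{2\pi}\sum_{Q=1}^\infty\int_{-\infty}^\infty\dd u\,L_Q\,\frac{\dd\tilde p^Q}{\dd u}.
\end{equation}
An elementary integration gives $\int_IK_{Qy}(u,v)\,\dd v=1-\frac1g\frac{\dd\tilde p^Q}{\dd u}$, so that ${\cal E}=-\frac g{2\pi}\int(Z-J+J_0)$. The $1/z$ term of (\ref{beta}) gives $\frac g{2\pi}\int J_0=\sum_j(E_j-1)$. Therefore
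\begin{equation}
E=N-\frac g{2\pi}\int_{-\infty}^\infty\dd u\,(Z-J).
\label{E1}
\end{equation}

To evaluate the integral we eliminate $b+\cX$ from (\ref{Zeq}) in favor of $\Phi$. With (\ref{V}) and (\ref{theta}) this yields
\begin{equation}
Z+2\os\oq\oW(Z-J)=\os\big(\cR_1-\oq^2\lambda+2\oq o+2\oq\Phi\big),
\end{equation}
and after multiplication by $1-2\os\oq$
\begin{equation}
\os(1-2\os\oq)\cR_1=2\os^2\oq^2(Z-J)+\os\oq^2\theta-2\os\oq\,\Xi+(1-2\os\oq)(Z-2\os\oq o).
\label{Eid}
\end{equation}
Every term on the right is integrable, and the last one integrates to zero because $\int s=\frac12$ and $\int K_1=1$. We have $\int\theta=-2\pi N/g$. The integral of $\Xi(u+iy)$ over $u$ is linear in $y$ for $0<y<1/g$ and vanishes at $y=1/g$. Its slope is half the flux, so $\int\Xi=\pi L/g$. Integrating (\ref{Eid}) and using (\ref{E1}) we find
\begin{equation}
E+L=-\frac g\pi\int_{-\infty}^\infty\dd u\,\Big[\ln\Big(1+\frac1{Y_1}\Big)\star\big(s-2\,s\star s\star K_1\big)\Big](u).
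\label{energy}
\end{equation}
The convolution has to be carried out first, and the remaining integral then converges absolutely. In contrast to the formula of \cite{BH2}, no other $Y$-function occurs and the asymptotic solution need not be subtracted. If $\cR_1-\nu\ln u^2$ is a constant plus an integrable function, (\ref{energy}) reduces to $E+L=\nu$. In this way it reproduces the known fact that the energy is encoded in the large $u$ behavior of the $Y$-functions \cite{FiNLIE}.

We turn to the exact Bethe equations $Y_{1(*)}(u_j)=-1$, for integer $L$. The function $Y_{1(*)}$ is obtained by continuing $Y_1$ upwards through its cut on the line ${\rm Im}\,u=-1/g$ \cite{AFS}. For real $|u|>2$, eq.~(\ref{Y1loc}) and the Y-system equation at $u-i0$ give
\begin{equation}
\begin{aligned}
Y_1\big(u+\tfrac ig-i0\big)\,Y_1\big(u-\tfrac ig+i0\big)&=\frac{X^2(u)}{1+1/Y_2(u)},\\
Y_1\big(u+\tfrac ig-i0\big)\,Y_1\big(u-\tfrac ig-i0\big)&=\frac{\big(1-1/Y_-(u-i0)\big)^2}{1+1/Y_2(u)} .
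\end{aligned}
\end{equation}
We divide the second relation by the first, use $Y_-(u-i0)=Y_+(u+i0)$, and continue upwards by $i/g$. The result is
\begin{equation}
Y_{1(*)}=Y_1\left(\frac{1-1/Y_+^+}{X^+}\right)^2 .
\end{equation}
The source terms $J_0$ and $d$ give $Y_+$ a pole at $u_j+i/g$. The factor $\tau_1$ in the equation for $Y_{1|vw}$ gives $Y_{1|vw}(u_j)=0$, so that $Y_1=X^+X^-$ at $u_j$ by (\ref{Xfun}). The exact Bethe equations are therefore
\begin{equation}
\frac{X(u_j+i/g)}{X(u_j-i/g)}=-1,\qquad j=1,\dots,N.
\label{Bethe}
\end{equation}

As an illustration we take the Konishi state at leading order in $g$. Here $L=4$ and $\tau_2=1$. In the variable $w=gu$ the rapidities are $\pm1/\sqrt3$, and the asymptotic solution \cite{BJ,GKV,AFS} reduces to
\begin{equation}
Y_1=\frac{64g^8}{(w^2+1)^4\,\big|(w+2i)^2-\frac13\big|^2},\qquad
1+Y_{1|vw}=\frac{4\big|(w+i)^2+\frac83\big|^2}{\big|(w+2i)^2-\frac13\big|^2},
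\end{equation}
with $Y_\pm=-2$ on $I$. To this order both relations (\ref{Xfun}) are solved by
\begin{equation}
X=\frac4{x_s^4\,\big(w^2+\frac83\big)},
\end{equation}
which has winding number $-4$. At $w=1/\sqrt3$ one has $X^-/X^+=e^{8\pi i/3}e^{i\pi/3}=-1$, in agreement with (\ref{Bethe}). Finally $Y_1\sim w^{-12}$, so (\ref{energy}) gives the correct value $E=2$.

\section{The local TBA equations}

We now collect the equations. The first group is taken over from \cite{BH2} without change. With $Y_{0|vw}=Y_{0|w}=0$, $m\geq1$ and $Q\geq2$ it reads
\begin{align}
\ln Y_{m|vw}&=\ln t_{m|vw}+\ln\frac{(1+Y_{m+1|vw})(1+Y_{m-1|vw})}{1+Y_{m+1}}\star s
+\delta_{m1}\ln\frac{1-Y_-}{1-Y_+}\hs s,\label{Lvw}\\
\ln Y_{m|w}&=\ln t_{m|w}+\ln\big[(1+Y_{m+1|w})(1+Y_{m-1|w})\big]\star s
+\delta_{m1}\ln\frac{1-1/Y_-}{1-1/Y_+}\hs s,\label{Lw}\\
\ln Y_Q&=\ln t_Q+\ln\frac{(1+1/Y_{Q-1|vw})^2}{(1+1/Y_{Q+1})(1+1/Y_{Q-1})}\star s .\label{LQ}
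\end{align}
The source terms are $t_{m|vw}=\tau_m\tau_{m+2}$, $t_{m|w}=\tilde\tau_m\tilde\tau_{m+2}$, $t_Q=\tau_Q^2$ and $t_-=\tau_2/\tilde\tau_2$, where $\tilde\tau_m$ is built from the $\tilde\xi_{m,j}$ in the same way as $\tau_m$ from the $\xi_{m,j}$. The equation for $Y_1$ has no source term and contains only the kernel $s$:
\begin{equation}
\ln Y_1=\ln\Big(1-\frac1{Y_-}\Big)^2\hs s+\ln X^2\cs s-\ln\Big(1+\frac1{Y_2}\Big)\star s .
\label{L1}
\end{equation}
The equations of the fermionic node are
\begin{align}
\ln(\tau_2X)&=-\eta+\Big(\eta+\frac{\sL_-+\sL_+}2\Big)\hs\cP_g,\label{LX}\\
\ln\frac{Y_+}{Y_-}&=J_0+Z-Z\cs\cP,\label{Lratio}\\
\ln(Y_+Y_-)&=d+2\ln\frac{1+Y_{1|vw}}{(1+Y_{1|w})(1+Y_1)}\star s+Z-2(Z-J+J_0)\star K_1\star s.\label{Lprod}
\end{align}
The first of them holds for $|u|>2$ and the other two for $|u|<2$. The kernel $\cP_g$ is given by (\ref{Pg}), and $\eta$ and $Z$ are now abbreviations:
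\begin{align}
\eta&=\ln\frac{1+Y_{1|vw}}{Y_1}\star s,\\
Z&=\Big[\ln\Big(1+\frac1{Y_1}\Big)+2\sL_-\hs K_1+2\ln(\tau_2X)\cs K_1-\ln\tau_1^2\star K_2\Big]\star\sigma_{1/2}\nonumber\\
&\quad+2\Big[\ln\frac{1+Y_{1|vw}}{1+Y_1}\star K_1-\ln\frac{1-Y_-}{1-Y_+}\hs K_2\Big]\star s_{1/2}.\label{LZ}
\end{align}
None of these equations contains the length. It is fixed by the sum rule
\begin{equation}
\int_{-2}^2\dd u\,\frac{\eta+\frac12(\sL_-+\sL_+)}{\sqrt{\sinh^2\pi g-\sinh^2\frac{\pi gu}2}}
=\pi L\int_2^\infty\frac{\dd u}{\sqrt{\sinh^2\frac{\pi gu}2-\sinh^2\pi g}} .
\label{Lsum}
\end{equation}
The quantization conditions $1+Y^\pm_{m|vw}(\xi_{m+1,j})=0$ and $1+Y^\pm_{m|w}(\tilde\xi_{m+1,j})=0$ are the same as before. The rapidities are determined by (\ref{Bethe}) and the energy by (\ref{energy}).

Within the class of functions specified in section 2, \emph{the solutions of (\ref{Lvw})--(\ref{Lsum}) are in one-to-one correspondence with the solutions of the quasi-local TBA equations, and corresponding solutions have the same $Y$-functions.} (Only $|X|$ enters the integral equations.)

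To see this, start from a solution of the quasi-local equations and define $X$ by $\xi=-(1-\oP)V-L\ell$. Then (\ref{hybrid2}) and (\ref{ident}) give (\ref{L1}). Hence (\ref{Xi}) and (\ref{Zloc}) hold, and (\ref{ratio}), (\ref{product}) become (\ref{Lratio}), (\ref{Lprod}). The condition (\ref{plane}) is satisfied by construction, and by section 3 it gives (\ref{LX}) and (\ref{Lsum}).

Conversely, take a solution of the local equations and define $a$ by (\ref{BH}). From (\ref{L1}) we obtain (\ref{key}), so $\oq(L_1+a)$ is given by (\ref{Zloc}) and coincides with (\ref{LZ}). Thus (\ref{Lratio}) and (\ref{Lprod}) are the quasi-local equations for $Y_\pm$. By (\ref{Xi}), the equations (\ref{LX}) and (\ref{Lsum}) are the conditions (\ref{Xicond}). These imply (\ref{plane}), which together with (\ref{key}) is the hybrid equation for $Y_1$.

If one prefers to keep exactly the original unknowns, $X$ can be eliminated with the explicit formula (\ref{LX}). The equations for $Y_\pm$ then remain local and the dressing phase remains absent. The only coupling beyond nearest neighbors is the appearance of $Y_{1|vw}$ in the equation for $Y_1$.

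\section{Conclusion}

We have shown that the mirror TBA of the $\alg{sl}(2)$ sector has a nearest neighbor formulation, once the fermionic node is extended to the whole real line by the function $X$. In this formulation the dressing phase does not occur at all. Its content is carried by the relations (\ref{Xfun}), and the length is a winding number of $\tau_2X$.

Only the equations of $Y_1$ and $Y_\pm$ were changed, so the resummations of the outer nodes found in \cite{Suzuki,BH3} are not affected. The cancellation of the kernel $W$ rests on the operator identities (\ref{ops}) and does not depend on the state. The cancellation of the dressing phase from the source term was established here for $\alg{sl}(2)$ states with real rapidities, and we have not worked out the source terms of other states.

Infinite families of discontinuity relations also appear in the recent derivation of the Quantum Spectral Curve for $AdS_3\times S^3\times T^4$ \cite{AdS3a,AdS3b}. It would be interesting to know whether some of them can be replaced by a relation like (\ref{Xfun}).

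\end{document}
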